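\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\rk}{r}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title[Sticky matroids and Kantor's Conjecture: a short proof]
{A short proof that the Sticky Matroid Conjecture is equivalent to
Kantor's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Hochst\"attler and Wilhelmi
  that the Sticky Matroid Conjecture and Kantor's Conjecture are
  equivalent. Beyond elementary matroid theory it uses only Crapo's
  description of single-element extensions.
\end{abstract}

\maketitle

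\section{Introduction}

This note concerns the relation between two conjectures on modular
matroids. Kantor's Conjecture~\cite{Kantor} says that a finite matroid
in which any two hyperplanes form a modular pair has a modular
extension. The Sticky Matroid Conjecture (SMC) of Poljak and
Turz\'ik~\cite{PT} says that a finite matroid is modular if any two of
its extensions can be glued along it.

Poljak and Turz\'ik settled their conjecture in rank three. Work of
Bachem and Kern~\cite{BK}, repaired and extended by
Bonin~\cite{Bonin}, reduced it to rank four and showed that it follows
from Kantor's Conjecture. Hochst\"attler and Wilhelmi~\cite{HW} proved
that the two conjectures are equivalent to each other and to a third
one: a finite matroid is modular if it is OTE, that is, if all its
non-empty modular cuts are principal. Csirmaz~\cite{Csirmaz} reproved
one of their steps, that sticky matroids are OTE, and extended it to
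polymatroids. A preprint of Shin~\cite{Shin} announces a proof of
Kantor's Conjecture in rank four, and relies on \cite{BK,Bonin,HW} to
deduce the two conjectures in general. We neither use nor assess that
claim.

We keep the four steps into which \cite{HW} divides the equivalence,
and replace the proof of each.

\emph{Sticky matroids are OTE.} The proofs in \cite{HW,Csirmaz} select
a pair of flats of least modular defect, make it modular in one
extension, and obstruct this in another. We write down one extension
that works for an arbitrary pair of flats.

\emph{OTE matroids of rank four are sticky.} This is the bulk of
\cite{HW}, where it rests on partitions into lines, V\'amos
restrictions and a series of lemmas on modular pairs. We obtain it
from a single modular cut, and treat both types of non-modular pair at
once.

\emph{Adding points of intersection is a finite process.} We show that
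such points create no hyperplanes. The argument needs no structure
theory and works in every rank.

\emph{Kantor's Conjecture reduces to rank four.} Here \cite{HW} quotes
Kantor's theorem on strong embeddings \cite[Theorem~2]{Kantor}. We use
a direct transitivity argument, so that none of the embedding theorems
of Wille~\cite{Wille}, Kantor~\cite{Kantor} and Kahn~\cite{Kahn} is
needed.

Basic notions of matroid theory are used as in Oxley's
book~\cite{Oxley}.

\section{Our results}

Matroids are finite, except in the closing remark, and may have loops
and parallel elements. In a matroid of rank $n$, the flats of rank
$2$, $3$, $n-2$ and $n-1$ are called \emph{lines}, \emph{planes},
\emph{colines} and \emph{hyperplanes}. Two flats \emph{meet} if they
share a non-loop. Sets $X,Y$ are \emph{skew} if
$\rk(X\cup Y)=\rk(X)+\rk(Y)$; this property passes to subsets. They
form a \emph{modular pair} if their \emph{modular defect}
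\[
  \delta(X,Y)=\rk(X)+\rk(Y)-\rk(X\cup Y)-\rk(X\cap Y)
\]
vanishes. A matroid is \emph{modular} if this holds for any two flats,
and \emph{hypermodular} if it holds for any two hyperplanes.
Contractions of hypermodular matroids are hypermodular.

If $M$ is a restriction of $N$, we call $N$ an \emph{extension} of $M$
and write $\rk$ for both rank functions. An \emph{amalgam} of two
matroids is a common extension on the union of their ground sets. We
call $M$ \emph{sticky} if any two extensions of $M$ whose ground sets
intersect exactly in $E(M)$ have an amalgam. We take the two
conjectures in the form studied in \cite{HW}.

\begin{conjecture}[SMC]
  A finite sticky matroid is modular.
\end{conjecture}

\begin{conjecture}[Kantor]
  A finite hypermodular matroid has a modular extension.
\end{conjecture}

If $(X,Y)$ is a modular pair in $M$, then every extension $N$ of $M$
satisfies
\begin{equation}\label{eq:meet}
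  \cl_N(X)\cap\cl_N(Y)=\cl_N(X\cap Y).
\end{equation}
Indeed, for $p$ in the left-hand side, submodularity for $X\cup p$ and
$Y\cup p$ gives $\rk((X\cap Y)\cup p)\le\rk(X\cap Y)$.

A \emph{modular cut} is a family of flats that is closed upwards and
under intersection of modular pairs. It is \emph{principal} if it has
a least member. A \emph{linear subclass} is a set $\mathcal H$ of
hyperplanes such that, whenever two of its members intersect in a
coline, all hyperplanes through that coline belong to $\mathcal H$.
The following is the only result that we quote.

\begin{theorem}[Crapo \cite{Crapo}; see {\cite[Section 7.2]{Oxley}}]
  \label{thm:crapo}
  The modular cuts of $M$ are exactly the families
  $\{F \text{ a flat of } M: p\in\cl_N(F)\}$, where $N$ extends $M$ by
  one element $p$. If $\mathcal H$ is a linear subclass, then the
  flats that lie in no hyperplane outside $\mathcal H$ form a modular
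  cut.
\end{theorem}

As in \cite{HW}, a matroid is \emph{OTE} (only trivially extendable)
if its non-empty modular cuts are principal, or equivalently, closed
under intersection. By Theorem~\ref{thm:crapo}, \emph{$M$ is OTE if
and only if \eqref{eq:meet} holds for all flats $X,Y$ and all
extensions $N$ of $M$.}

Our first result says that \eqref{eq:meet} can be enforced for any
given pair of flats. The case of a disjoint line and hyperplane is due
to Bonin \cite[Theorem 3.2]{Bonin}.

\begin{theorem}\label{thm:separate}
  For any flats $A,B$ of a matroid $M$ there is an extension $N$ of
  $M$ such that $\cl_{N'}(A)\cap\cl_{N'}(B)=\cl_{N'}(A\cap B)$ in
  every extension $N'$ of $N$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 9]{HW}}]\label{cor:ote}
  Sticky matroids are OTE.
\end{corollary}

Both are proved in Section~\ref{sec:separate}. The converse in rank
four is proved in Section~\ref{sec:amalgam}.

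\begin{theorem}[{\cite[Theorem 5]{HW}}]\label{thm:sticky}
  OTE matroids of rank four are sticky.
\end{theorem}

For the link with Kantor's Conjecture it suffices to intersect lines
with hyperplanes. The word ``Euclidean'' below is borrowed from the
literature on intersection properties; see \cite{BW}.

\begin{definition}
  A line and a hyperplane of $M$ are \emph{intersectable} if their
  closures meet in some extension of $M$, possibly $M$ itself. The
  matroid $M$ is \emph{Euclidean} if every line-hyperplane pair is
  intersectable, and \emph{saturated} if every intersectable
  line-hyperplane pair already meets in $M$.
\end{definition}

In Section~\ref{sec:embed} we prove the following two theorems. In
rank four, the first corresponds to the finite case of
\cite[Theorem 11]{HW}.

\begin{theorem}\label{thm:saturate}
  Every finite hypermodular matroid has a finite saturated
  hypermodular extension of the same rank.
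\end{theorem}

\begin{theorem}\label{thm:lift}
  Let $M$ be hypermodular of rank at least five. If $M/w$ is Euclidean
  for every non-loop $w$, then $M$ is Euclidean.
\end{theorem}

In Section~\ref{sec:conclusion} these results combine to give the
equivalence of the conjectures (Theorem~\ref{thm:main}).

\section{Proof of Theorem~\ref{thm:separate}}\label{sec:separate}

We use a variant of the usual construction of a paving matroid from
its hyperplanes.

\begin{lemma}\label{lem:paving}
  Let $\mathcal F$ be a family of flats of a matroid $K$, each of rank
  at least $n$, any two of which intersect in rank less than $n$.
  Consider the independent sets of $K$ of size at most $n$, together
  with those of size $n+1$ that lie in no member of $\mathcal F$.
  These are the independent sets of a matroid $N$, and each member of
  $\mathcal F$ is a flat of rank $n$ in $N$.
\end{lemma}

\begin{proof}
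  Call the listed sets good. Subsets of good sets are good. A good
  $n$-set $J\subseteq F\in\mathcal F$ lies in no other member of
  $\mathcal F$. As $F$ is a flat of $K$, it follows that
  \begin{equation}\label{eq:good}
    J\cup y \text{ is good for every } y\notin F.
  \end{equation}
  Let $J,J'$ be good with $|J|<|J'|$. If $|J|=n$ and
  $J\subseteq F\in\mathcal F$, then $J'\not\subseteq F$, and
  \eqref{eq:good} augments $J$ from $J'$. In all other cases, any
  augmentation of $J$ from $J'$ in $K$ is good. So $N$ is a matroid,
  and \eqref{eq:good} also gives the last assertion.
\end{proof}

The proof below confines the common points of $A$ and $B$ to a coline
by means of two hyperplanes $A\cup U$ and $B\cup U$. This device comes
from the V\'amos-type constructions of \cite{BK,Bonin}. What we add is
a third hyperplane through each such coline, chosen so that these
third hyperplanes have only $A\cap B$ in common.

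\begin{proof}[Proof of Theorem~\ref{thm:separate}]
  If $A$ and $B$ are comparable, take $N=M$. Otherwise put
  $G=A\cap B$, $n=\rk(M)$ and $k=n-\rk(G)$. The ranks of $A$ and $B$
  lie strictly between $\rk(G)$ and $n$. Take pairwise disjoint sets
  of new elements: a set $I$ of size $k+1$ and, for each $x\in I$, a
  set $U_x$ of size $k-1$. Let $K$ arise from $M$ by adding all these
  elements as coloops, and let $\mathcal F$ consist of the flats
  \[
    A_x=A\cup U_x,\qquad B_x=B\cup U_x,\qquad
    C_x=G\cup U_x\cup(I-x)\qquad(x\in I).
  \]
  Each has rank at least $n$ in $K$. Two of them with the same index
  $x$ intersect in $G\cup U_x$, which has rank $n-1$. Two with
  different indices $x,y$ intersect in $A$, $B$, $G$ or
  $G\cup(I-\{x,y\})$, all of rank less than $n$. Hence
  Lemma~\ref{lem:paving} yields a matroid $N$ of rank $n+1$. Sets of
  rank at most $n$ in $K$ keep their rank, so $N$ extends $M$. In $N$,
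  the hyperplanes $A_x,B_x$ form a modular pair, and the hyperplane
  $C_x$ is spanned by $G\cup(I-x)$. Since $x\notin C_x$, the set $I$
  is independent in $N/G$.

  Let $N'$ extend $N$, and let $p\in\cl_{N'}(A)\cap\cl_{N'}(B)$.
  Applying \eqref{eq:meet} to $(A_x,B_x)$, we get
  \[
    p\in\cl_{N'}(G\cup U_x)\subseteq\cl_{N'}(C_x)
    =\cl_{N'}(G\cup(I-x))\qquad\text{for all }x\in I.
  \]
  Any two sets between $G$ and $G\cup I$ form a modular pair, so
  repeated use of \eqref{eq:meet} gives $p\in\cl_{N'}(G)$. The reverse
  inclusion is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ote}]
  Let $A,B$ be flats of a sticky matroid $M$, and let $M'$ be any
  extension of $M$. Take $N$ as in Theorem~\ref{thm:separate}, with
  its new elements outside $E(M')$. Then \eqref{eq:meet} holds for
  $A,B$ in an amalgam of $N$ and $M'$, and hence in its restriction
  $M'$.
\end{proof}

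\section{Hypermodular, saturated and OTE matroids}

This section contains four elementary facts. The first is well known.

\begin{prop}\label{prop:modular}
  A matroid in which every line meets every hyperplane is modular.
\end{prop}

\begin{proof}
  For a flat $F$ and a hyperplane $H$ we have
  $\rk(F\cap H)\ge\rk(F)-1$. Otherwise $F$ would contain a line skew
  to $F\cap H$, and this line would not meet $H$. Now let $A,B$ be
  flats and $c=\rk(A\cup B)-\rk(B)$. Then $B$ is the intersection of
  $\cl(A\cup B)$ with $c$ hyperplanes. Hence
  $\rk(A\cap B)\ge\rk(A)-c$, that is, $\delta(A,B)=0$.
\end{proof}

\begin{prop}\label{prop:turn}
  In a hypermodular matroid let $G,H$ be hyperplanes, let $L$ be a
  line contained in $G$ but not in $H$, and let $w\notin G$. Then
  $H'=\cl((G\cap H)\cup w)$ is a hyperplane that does not contain $L$.
\end{prop}

\begin{proof}
  As $G\cap H$ is a coline, $H'$ is a hyperplane different from $G$.
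  So $G\cap H'=G\cap H$, and this set does not contain $L$.
\end{proof}

\begin{prop}\label{prop:pairs}
  Let $(A,B)$ be a non-modular pair of flats in a hypermodular matroid
  of rank four, with $\rk(A)\ge\rk(B)$. Then $B$ is a line, $A$ is a
  line or a plane, $\rk(A\cap B)=0$ and $\rk(A\cup B)=\rk(A)+1$. In
  particular, $\delta(A,B)=1$.
\end{prop}

\begin{proof}
  The two flats are incomparable and are not both planes, so
  $\rk(A)\le3$ and $\rk(B)\le2$. The assertions now follow from
  \[
    1\le\rk(A\cup B)-\rk(A)<\rk(B)-\rk(A\cap B)\le2. \qedhere
  \]
\end{proof}

\begin{prop}\label{prop:ote}
  Every OTE matroid is hypermodular. Every saturated hypermodular
  matroid of rank four is OTE.
\end{prop}

\begin{proof}
  If $(H,H')$ is a non-modular pair of hyperplanes of $M$, then
  $\{H,H',E(M)\}$ is a modular cut without a least member. This proves
  the first statement.

  Suppose that $M$ is hypermodular of rank four and not OTE. Then
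  there are flats $A,B$ with $\rk(A)\ge\rk(B)$ and an extension $N$
  with an element $p$ in $\cl_N(A)\cap\cl_N(B)$ but not in
  $\cl_N(A\cap B)$. By \eqref{eq:meet}, Proposition~\ref{prop:pairs}
  applies to $(A,B)$. If $A$ is a plane, put $H=A$. If $A$ is a line,
  let $H$ be a plane through $A$ other than $\cl_M(A\cup B)$. In both
  cases $H\cap B=A\cap B$. So $H$ and $B$ do not meet, although their
  closures in $N$ share the non-loop $p$. Thus $M$ is not saturated.
\end{proof}

\section{Embedding theorems}\label{sec:embed}

In this section $M$ is a hypermodular matroid of rank $n$.

\begin{lemma}\label{lem:coline}
  Let $L$ be a line of $M$ that is not contained in the hyperplane
  $H_0$, and let $N$ extend $M$ by an element
  $t\in\cl_N(L)\cap\cl_N(H_0)$. Then every coline $C$ of $M$ lies in a
  hyperplane $H$ of $M$ with $t\in\cl_N(H)$.
\end{lemma}

\begin{proof}
  If a hyperplane contains $C\cup L$, we are done. So assume that $C$
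  and $L$ are skew. Among the hyperplanes $H$ of $M$ with
  $t\in\cl_N(H)$ and $L\not\subseteq H$, choose one with $H\cap C$
  maximal. Suppose there is $w\in C-H$. By skewness,
  $w\notin\cl_M(L\cup(H\cap C))$, so some hyperplane $G$ of $M$
  contains $L\cup(H\cap C)$ and avoids $w$. By \eqref{eq:meet} we have
  $t\in\cl_N(G\cap H)$. The hyperplane $H'$ of
  Proposition~\ref{prop:turn} therefore satisfies $t\in\cl_N(H')$ and
  $L\not\subseteq H'$. It contains $(H\cap C)\cup w$, contrary to the
  choice of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturate}]
  If $M$ is not saturated, it has an extension $N$ by one non-loop
  $t\in\cl_N(L)\cap\cl_N(H_0)$, where the line $L$ and the hyperplane
  $H_0$ do not meet in $M$. Then $N$ has rank $n$. As $t$ is parallel
  to no element of $M$, it has more flats of rank one than $M$.

  A hyperplane of $N$ that is not spanned by a hyperplane of $M$ would
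  have the form $C\cup t$ with $C$ a coline of $M$. By
  Lemma~\ref{lem:coline} it would be properly contained in a
  hyperplane $\cl_N(H)$, which is absurd. So the hyperplanes of $N$
  are exactly the closures of those of $M$. In particular, $N$ is
  hypermodular, and we may repeat the step.

  The number $h$ of hyperplanes never changes. Since every flat is an
  intersection of hyperplanes, there are never more than $2^h$ flats
  of rank one. Hence the process stops, and it stops at a saturated
  matroid.
\end{proof}

The next proof follows the classical idea of describing a missing
point by the flats that should pass through it; compare
\cite{Wille,Kantor,Kahn}.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
  Let $L$ be a line and $H_0$ a hyperplane that do not meet. For
  hyperplanes $H,H'$ write
  \[
    H\sim H' \quad\text{if $H=H'$ or $(H\cap H')\cup L$ does not span $M$.}
  \]
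  Informally, $H$ and $H'$ cross $L$ at the same place. The relation
  is symmetric, and it holds whenever $L\subseteq H$. We claim that
  \begin{equation}\label{eq:trans}
    H_1\sim H\sim H_2 \text{ and } L\not\subseteq H
    \quad\Longrightarrow\quad H_1\sim H_2.
  \end{equation}
  This is trivial unless the three hyperplanes are distinct.

  \emph{First suppose that $H_1,H,H_2$ share a non-loop $w$.} If
  $w\in L$, then $(H_1\cap H_2)\cup L$ has rank at most $n-1$, as
  required. Otherwise $L$ spans a line of $M/w$. For $i=1,2$ let $G_i$
  be a hyperplane containing $(H\cap H_i)\cup L$. Then $G_i\ne H$, so
  $G_i\cap H=H\cap H_i$. All five hyperplanes contain $w$, and we
  regard them as hyperplanes of $M/w$. By hypothesis, some extension
  of $M/w$ has a non-loop $t\in\cl(L)\cap\cl(H)$. In that extension,
  \eqref{eq:meet} gives first $t\in\cl(G_i\cap H)\subseteq\cl(H_i)$
  and then $t\in\cl(H_1\cap H_2)$. So $L$ is not skew to the coline
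  $H_1\cap H_2$ in $M/w$. Their union therefore does not span $M/w$,
  and $H_1\sim H_2$.

  \emph{In general,} choose non-loops $w_i\in H\cap H_i$ for $i=1,2$.
  As $n\ge5$, some hyperplane $G$ contains $L\cup\{w_1,w_2\}$. If
  $H_1\cap H_2\subseteq G$, then $H_1\sim H_2$. Otherwise choose
  $w\in(H_1\cap H_2)-G$. By Proposition~\ref{prop:turn},
  $H'=\cl((G\cap H)\cup w)$ is a hyperplane not containing $L$. We
  have $H\sim H'$, since either $H=H'$ or $H\cap H'\subseteq G$. The
  first case, applied to $H_i,H,H'$ with common element $w_i$, gives
  $H_i\sim H'$ for $i=1,2$. Applied to $H_1,H',H_2$ with common
  element $w$, it gives $H_1\sim H_2$. This proves \eqref{eq:trans}.

  Next we show that $\mathcal H=\{H: H\sim H_0\}$ is a linear
  subclass. Let $H_1,H_2\in\mathcal H$ be distinct, and let $H$ be a
  third hyperplane through $H_1\cap H_2$. If
  $L\subseteq H_1\cap H_2$, then $L\subseteq H$ and $H\in\mathcal H$.
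  Otherwise we may assume $L\not\subseteq H_1$. By \eqref{eq:trans} we
  have $H_1\sim H_2$, and so $H\sim H_1$, because
  $H\cap H_1=H_1\cap H_2$. Now \eqref{eq:trans} applied to
  $H\sim H_1\sim H_0$ gives $H\in\mathcal H$.

  The class $\mathcal H$ contains $H_0$ and all hyperplanes through
  $L$. So Theorem~\ref{thm:crapo} yields an extension $N$ by an
  element $p\in\cl_N(L)\cap\cl_N(H_0)$, which is a loop only if
  $\mathcal H$ contains all hyperplanes. Take a non-loop $x\in L$ and
  a hyperplane $H$ with $x\in H$ and $L\not\subseteq H$. Since
  $x\notin H_0$, the set $(H\cap H_0)\cup x$ spans $H$. Hence
  $(H\cap H_0)\cup L$ spans $M$, and $H\notin\mathcal H$. Thus $p$ is
  not a loop, and $L$ and $H_0$ are intersectable.
\end{proof}

\section{The proper amalgam and the proof of
  Theorem~\ref{thm:sticky}}\label{sec:amalgam}

Let $M$ be an OTE matroid of rank four on the ground set $T$. It is
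hypermodular by Proposition~\ref{prop:ote}. The following lemma takes
the place of the structural analysis in \cite{HW}, where its second
conclusion appears as Corollary~4.

\begin{lemma}\label{lem:key}
  Let $(X,Y)$ be a modular pair of flats in an extension $N$ of $M$,
  and suppose that $A=X\cap T$ and $B=Y\cap T$ do not form a modular
  pair. Put $Z=X\cap Y$. Then
  \[
    \rk(Z\cup A)=\rk(Z)+1\qquad\text{and}\qquad
    T\subseteq\cl_N(X\cup Y).
  \]
\end{lemma}

\begin{proof}
  For $S\subseteq T$ let $q(S)=\rk(S\cup Z)-\rk(Z)$ be the rank of $S$
  after contracting $Z$, and let $d(S)=\rk(S)-q(S)$ be the rank it
  loses. The function $q$ is submodular and $d$ is non-decreasing. The
  flats $F$ of $M$ with $d(F)=d(T)$ form a modular cut $\mathcal M$,
  familiar from the theory of matroid quotients. Indeed, for a modular
  pair $F,F'$ of such flats,
  \[
    d(F\cap F')\ge d(F)+d(F')-d(F\cup F')=d(T).
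  \]

  Since $(X,Y)$ is modular, $X-Z$ and $Y-Z$ are skew in $N/Z$. Hence
  $q(A)+q(B)=q(A\cup B)$. By Proposition~\ref{prop:pairs} we have
  $\rk(A)+\rk(B)=\rk(A\cup B)+1$ and $\rk(A\cap B)=0$. Subtracting
  gives
  \[
    d(A)+d(B)=d(A\cup B)+1.
  \]
  As $d$ is non-decreasing, $d(A)\ge1$ and $d(B)\ge1$, whereas
  $d(A\cap B)=0$. If $d(T)=1$, then $\mathcal M$ contains $A$ and $B$
  but not $A\cap B$, which is impossible in an OTE matroid. Thus
  $d(T)\ge2$, that is, $q(T)\le2$.

  Neither $A$ nor $B$ lies in the flat $Z$, because $A$ and $B$ are
  incomparable. So
  \[
    2\le q(A)+q(B)=q(A\cup B)\le q(T)\le2.
  \]
  Hence $q(A)=1$ and $q(A\cup B)=q(T)$, which gives both assertions.
\end{proof}

Like \cite{HW}, we use the proper amalgam. Its definition and the
reduction to flats below are standard \cite[Section 11.4]{Oxley}. The
idea of restoring submodularity by enlarging the intersection or the
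union is taken from \cite{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:sticky}]
  Let $N_1,N_2$ be extensions of $M$ with rank functions
  $\rk_1,\rk_2$ and ground sets $E_1,E_2$, where $E_1\cap E_2=T$. For
  $X\subseteq E_1\cup E_2$ write $X_i=X\cap E_i$, and define
  \[
    \eta(X)=\rk_1(X_1)+\rk_2(X_2)-\rk(X\cap T),\qquad
    \xi(S)=\min\{\eta(X):X\supseteq S\}.
  \]
  If $S\subseteq E_i$ and $X\supseteq S$, then
  $\eta(X)\ge\rk_i(X_i)\ge\rk_i(S)=\eta(S)$. So $\xi$ agrees with
  $\rk_i$ on the subsets of $E_i$. In particular, it is $0$ on the
  empty set and at most $1$ on singletons. It is also integer-valued
  and non-decreasing. Hence it is the rank function of an amalgam,
  provided it is submodular.

  Given $S$, choose a maximal set $X\supseteq S$ with
  $\eta(X)=\xi(S)$. Then $X_1$ is a flat of $N_1$. For suppose we add
  to $X$ an element of $\cl_{N_1}(X_1)-X$. This leaves $\rk_1(X_1)$
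  unchanged and, by submodularity in $N_2$, raises $\rk_2(X_2)$ by no
  more than it raises $\rk(X\cap T)$. So $\eta$ does not increase,
  contrary to maximality. Likewise $X_2$ is a flat of $N_2$.

  Given a second set $S'$, choose $Y$ for it in the same way. To prove
  $\xi(S\cap S')+\xi(S\cup S')\le\xi(S)+\xi(S')$, it suffices to find
  $P\supseteq X\cap Y$ and $Q\supseteq X\cup Y$ with
  \begin{equation}\label{eq:goal}
    \eta(P)+\eta(Q)\le\eta(X)+\eta(Y).
  \end{equation}
  Put $A=X\cap T$ and $B=Y\cap T$. These are flats of $M$, say with
  $\rk(A)\ge\rk(B)$. By the definition of $\eta$,
  \begin{multline*}
    \eta(X)+\eta(Y)-\eta(X\cap Y)-\eta(X\cup Y)\\
    =\delta_{N_1}(X_1,Y_1)+\delta_{N_2}(X_2,Y_2)-\delta_M(A,B).
  \end{multline*}
  If this number is non-negative, take $P=X\cap Y$ and $Q=X\cup Y$.
  Otherwise Proposition~\ref{prop:pairs} applies to $(A,B)$, the
  number equals $-1$, and both pairs $(X_i,Y_i)$ are modular. Then
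  take $P=(X\cap Y)\cup A$ and $Q=X\cup Y\cup T$. Since
  $\rk(A\cap B)=0$, Lemma~\ref{lem:key}, applied in $N_1$ and in
  $N_2$, yields
  \[
    \eta(P)=\eta(X\cap Y)+2-\rk(A),\qquad
    \eta(Q)=\eta(X\cup Y)+\rk(A\cup B)-4.
  \]
  As $\rk(A\cup B)=\rk(A)+1$, the sum of these is
  $\eta(X\cap Y)+\eta(X\cup Y)-1=\eta(X)+\eta(Y)$. This proves
  \eqref{eq:goal}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now prove the main theorem of \cite{HW}.

\begin{theorem}[Hochst\"attler and Wilhelmi]\label{thm:main}
  Each of the following statements implies the other two.
  \begin{enumerate}
  \item Finite sticky matroids are modular (SMC).
  \item Finite hypermodular matroids have modular extensions (Kantor's
    Conjecture).
  \item Finite OTE matroids are modular.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i)$\Rightarrow$(ii). We first show, by induction on the rank, that
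  every finite hypermodular matroid $M$ is Euclidean. In rank at most
  three, every line already meets every hyperplane. In rank four, the
  extension given by Theorem~\ref{thm:saturate} is OTE by
  Proposition~\ref{prop:ote}, sticky by Theorem~\ref{thm:sticky}, and
  modular by (i). It has rank four, so each of its lines meets each of
  its planes, and $M$ is Euclidean. In higher rank,
  Theorem~\ref{thm:lift} is the induction step.

  Now take any finite hypermodular matroid. Its extension from
  Theorem~\ref{thm:saturate} is both saturated and Euclidean, so in it
  every line meets every hyperplane. By Proposition~\ref{prop:modular}
  it is modular.

  (ii)$\Rightarrow$(iii). A finite OTE matroid $M$ is hypermodular by
  Proposition~\ref{prop:ote}, so it has a modular extension $N$. Since
  $M$ is OTE, any two flats $A,B$ of $M$ satisfy \eqref{eq:meet} in
  $N$. Therefore $\delta(A,B)=\delta(\cl_N(A),\cl_N(B))=0$.

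  (iii)$\Rightarrow$(i). This follows from Corollary~\ref{cor:ote}.
\end{proof}

We close with a remark on finiteness. The modular extension obtained
from (i) is finite and has the rank of the given matroid, while the
step from (ii) to (iii) works with any modular extension. The proofs
of Theorem~\ref{thm:separate}, Corollary~\ref{cor:ote} and
Theorem~\ref{thm:sticky} also apply to infinite matroids of finite
rank. There the maximal set $X$ in Section~\ref{sec:amalgam} exists by
Zorn's lemma, since the three ranks defining $\eta$ on the union of a
chain are attained on one of its members, and the amalgam is
determined by the values of $\xi$ on finite sets. So
Theorem~\ref{thm:main} holds whether or not infinite extensions of
finite rank are admitted in (i) and (ii).

\end{document}
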